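\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gr}{\operatorname{gr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Degenerate coordinate rings in exceptional types]{Frobenius splitting of degenerate coordinate rings in exceptional types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hague proved that the PBW-degenerate coordinate rings $R^a_\lambda$ of flag varieties are Frobenius split in the classical types and in type $G_2$. We extend this theorem to type $F_4$ in every odd characteristic $p$ that does not divide an explicit binomial sum, for instance for $7\le p\le 23$. We then prove that its conclusion is false in types $E_7$ and $E_8$, in every positive characteristic. For suitable $\lambda$, the ring $R^a_\lambda$ and Feigin's degenerate flag variety are neither Frobenius split nor normal.
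\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $G$ be a simple, simply connected group over an algebraically closed field $k$ of characteristic $p>0$. Passing to the associated graded of the PBW filtration turns the Weyl module $V(\lambda)$ into a module $V^a(\lambda)$ for a degenerate form of $G$. Feigin \cite{Fe} defined the degenerate flag variety $\cF^a_\lambda$ as the closure of the highest weight orbit in $\mathbb P(V^a(\lambda))$. These varieties are Frobenius split in types $A$ and $C$ by \cite{FF}, \cite{FFL}.

Hague \cite{H} assembled the dual modules into a ring
$$R^a_\lambda=\bigoplus_{n\ge0}H^{0,a}(n\lambda).$$
His main theorem says that all the rings $R^a_\lambda$ are Frobenius split as soon as $G/B$ has a splitting that maximally compatibly splits a point. By work of Lakshmibai, Mehta and Parameswaran \cite{LMP}, this covers the classical types and $G_2$. Related splittings of maximal multiplicity are known for $SL_n/P$ \cite{LT} and for minuscule and cominuscule varieties \cite{BL}, \cite{Pe}. We know of no published result deciding whether Hague's conclusion holds in any of the other four types. Here we treat three of them.

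In \S\ref{sec:F4} we consider type $F_4$. For $p=2h+1$ put
\begin{equation}\label{eq:cp}
c(p)=\sum_{i_1+i_2+i_3=h}\binom h{i_1}^3\binom h{i_2}^3\binom h{i_3}^3 .
\end{equation}
We prove that \emph{if $p\nmid c(p)$, then $R^a_\lambda$ is Frobenius split for every dominant $\lambda$} (Theorem \ref{th:F4}). The strategy is that of \cite{LMP}: we write down an anticanonical section with the largest allowed multiplicity at a point. In place of residual normal crossings, we use the Cartier operator and Dixon's identity to evaluate the relevant coefficient.

In \S\ref{sec:E} we show that there is no such theorem for all groups. \emph{In types $E_7$ and $E_8$, for every $p$, there are weights $\lambda$ for which $R^a_\lambda$ and $\cF^a_\lambda$ are neither Frobenius split nor normal} (Theorem \ref{th:E}). This is stronger than the failure of Hague's hypothesis, since a splitting of $R^a_\lambda$ need not come from $G/B$. It is also independent of whether $R^a_\lambda$ is Noetherian, a question left open in \cite{H}.

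These results are not a complete classification. We do not decide type $E_6$, or type $F_4$ for $p=2$ and for $p\mid c(p)$. We also do not know whether $p\nmid c(p)$ for infinitely many $p$.

\section{Background}

\subsection{Degenerate coordinate rings}\label{sub:rings}

Fix a maximal torus and a Borel subgroup $T\subset B\subset G$. Simple roots $\alpha_i$ and fundamental weights $\omega_i$ are numbered as in Bourbaki. We write $\theta$ for the highest root, $\rho$ for the sum of the $\omega_i$, $N=\dim G/B$, and $E_\beta,F_\beta$ for Chevalley root vectors. In types $F_4,E_7,E_8$ the longest element is $w_0=-1$, so we need not distinguish $\lambda$ from $-w_0\lambda$. Let $\cL(\lambda)$ be the line bundle on $G/B$ whose space of sections is the induced module $H^0(\lambda)$.

We use three facts from \cite{H}.
\begin{enumerate}
\item $R^a_\lambda$ is the associated graded ring of $\bigoplus_n H^0(n\lambda)$ for the order of vanishing at a point of $G/B$ \cite[\S3]{H}. By homogeneity, any point may be used.
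\item If a Frobenius splitting of $G/B$ maximally compatibly splits a point, then every $R^a_\lambda$ is Frobenius split \cite[Theorem 4.4]{H}.
\item $\cF^a_\lambda$ is $\operatorname{Proj}$ of the subalgebra of $R^a_\lambda$ generated in degree one \cite[\S5.2.3]{H}.
\end{enumerate}

\subsection{A criterion for splitting}\label{sub:tau}

For $f\in k[x_1,\dots,x_n]$, let $\tau(f)$ be the coefficient of $(x_1\cdots x_n)^{p-1}$ in $f^{p-1}$. Suppose $S\in H^0(2\rho)$ vanishes to order at least $N$ at a point, and its Taylor term $f$ of degree $N$ has $\tau(f)\ne0$. Then a scalar multiple of $S^{p-1}$ is a Frobenius splitting \cite[Proposition 6]{MR}, and it maximally compatibly splits that point \cite[Lemma 2.12]{LT}.

We compute $\tau$ with three standard rules.

\smallskip\noindent
(a) Let $f=f_0l_1\cdots l_m$, where $f_0$ does not involve the variables $u_1,\dots,u_d$ and each $l_i$ has degree at most one in them. If $m=d$, let $D$ be the determinant of the linear parts of the $l_i$. If $m=d+1$, let $D$ be the determinant of their full coefficient matrix. In both cases $\tau(f)=\tau(f_0D)$, the right side being computed in the remaining variables. This holds because $GL_m$ acts by $\det^{p-1}$ on the socle of a polynomial ring in $m$ variables modulo their $p$th powers (cf.\ \cite{Gl}).

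\smallskip\noindent
(b) If $g$ has no constant term, then $\tau(g(f+gf'))=\tau(gf)$, because $g^p\in(x_1^p,\dots,x_n^p)$.

\smallskip\noindent
(c) If $f$ is homogeneous of degree $n$, the Cartier operator multiplies the form $dx_1\cdots dx_n/f$ by $\tau(f)^{1/p}$. The Cartier operator commutes with generically \'etale pullback and with residues along simple poles. Suppose these operations lead from the forms of $f$ and $f'$ to the same nonzero form, up to a nonzero constant. Then $\tau(f)\ne0$ if and only if $\tau(f')\ne0$.

\subsection{An obstruction to splitting}

\begin{definition}
A $k$-algebra $A$ is \textbf{pinched} if there are an \'etale $A$-algebra $A'$, elements $h_0,h_1\in A'$ with $h_1^3\in h_0(h_0,h_1)^2$, and a homomorphism $A'\to k[\epsilon]/(\epsilon^3)$ sending $h_0$ to $0$ and $h_1$ to $\epsilon$.
\end{definition}

\begin{lemma}\label{lem:pinched}
Let $A$ be pinched, and not necessarily Noetherian.
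\begin{enumerate}
\item $A$ is neither Frobenius split nor normal.
\item Every algebra that has $A$ as a retract is pinched.
\item If $A$ is an increasing union of subalgebras $A_n$, then $A_n$ is pinched for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $F_*A'=A'\otimes_AF_*A$, a splitting of $A$ extends to $A'$. From $(h_0,h_1)^3=h_0(h_0,h_1)^2$ we get $h_1^{2p}\in h_0^{2p-2}A'\subseteq h_0^pA'$. Applying the splitting gives $h_1^2\in h_0A'$, which would force $\epsilon^2=0$. If $A$ were normal, then $A'$ would be normal. As $h_1$ is integral over the ideal $h_0A'$, it would lie in that ideal, which is again impossible.

For (2), extend $A'$ by base change and compose with the retraction. For (3), the algebra $A'$, the two elements and the relation are all defined over some $A_n$.
\end{proof}

\subsection{The Heisenberg chart}\label{sub:chart}

Let $G$ be of type $F_4$ or $E_7$, so that $\theta=\omega_1$. Let $LH\supset B$ be the maximal parabolic subgroup attached to $\alpha_1$, with Levi factor $L\supset T$ and unipotent radical $H$. The root subgroup $U_\theta$ is central in $H$, and $W=H/U_\theta$ is an $L$-module of lowest weight $\alpha_1$. Writing $H$ as a product of root subgroups gives coordinates $(\zeta,w)\in k\times W$.

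Let $\cB=Lw_0B/B$, the flag variety of $L$. The action map identifies $H\times\cB$ with the complement of a Schubert divisor in $G/B$. On this open set we identify $\cL(\lambda)$, $H$-equivariantly, with the pullback of its restriction to $\cB$. For $F=lw_0B\in\cB$ put $H_F=lU_{\alpha_1}l^{-1}$. The image $W_F$ of $H_F$ in $W$ is the line fixed by the stabilizer of $F$.

\begin{lemma}\label{lem:extend}
A section of $\cL(\lambda)$ on $H\times\cB$ extends to $G/B$ if and only if it has degree at most $\langle\lambda,\alpha_1^\vee\rangle$ on each affine line $uH_F\times\{F\}$, $u\in H$.
\end{lemma}

\begin{proof}
The closures of these lines are fibres of the $\mathbb P^1$-fibration of $G/B$ attached to $\alpha_1$, and $\cL(\lambda)$ has degree $\langle\lambda,\alpha_1^\vee\rangle$ on them. Their points at infinity fill an open subset of the missing divisor.
\end{proof}

\section{Frobenius splitting in type $F_4$}\label{sec:F4}

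In this section $G$ has type $F_4$. Since $c(3)=3$ and $c(5)=195$, we may assume $p\ge7$.

\subsection{An anticanonical section}

Write $A^\#$ for the adjugate of a $3\times3$ matrix and $\ep_1,\ep_2,\ep_3$ for the standard basis of $k^3$. For symmetric $A$ we have $Av\times Av'=A^\#(v\times v')$.

The derived group of $L$ is $Sp_6$. The variety $\cB$ consists of isotropic flags $F_1\subset F_2\subset F_3$, whose Pl\"ucker coordinates are sections of weights $\omega_4,\omega_3,\omega_2$ respectively. Near $o=w_0B$, the space $F_3$ is the graph of a symmetric matrix $X$. The spaces $F_1$ and $F_2$ are the graphs of $X$ over $\langle v\rangle$ and $\langle v,v'\rangle$, where
$$v=(1,m_1,m_3),\qquad v'=(0,1,m_2).$$
The module $W\subset\Lambda^3k^6$ consists of quadruples $(r,x,y,z)$, with $r,z$ scalars and $x,y$ symmetric matrices. The line $W_F=\Lambda^3F_3$ is spanned by $(1,X,X^\#,\det X)$. Thus $\zeta,r,x,y,z,X,m_1,m_2,m_3$ are $24$ coordinates centred at $o$. The coordinates $r,z,\zeta$ belong to the roots $\alpha_1,\theta-\alpha_1,\theta$.

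Put $n=v\times v'$ and define a matrix, a scalar and two vectors:
\begin{align*}
q&=x^\#-ry, & \psi&=(X^\#xy-yxX^\#)_{12},\\
\pi&=yX(\ep_3\times n)-\ep_3\times xX^\#n, & \sigma&=x\ep_1\times Xv-y(\ep_1\times v).
\end{align*}

\begin{lemma}\label{lem:sections}
The entries of $q,\psi,\pi,\sigma$ lie in $H^0(\omega_1)$, $H^0(\omega_2)$, $H^0(\omega_3)$, $H^0(\omega_4)$ respectively. They vanish at $o$ to orders at least $2,4,3,2$.
\end{lemma}

\begin{proof}
The expressions $\psi,\pi,\sigma$ are linear in the Pl\"ucker coordinates of $F_3,F_2,F_1$ respectively. For $\pi$ this follows from
$$X^\#n=Xv\times Xv',\qquad X(\ep_3\times n)=v'_3Xv-v_3Xv'.$$
All three are unchanged when a multiple of $(1,X,X^\#,\det X)$ is added to $(r,x,y,z)$. The quadratic map $q$ vanishes on $W_F$, so it has degree at most one along that line. Now apply Lemma \ref{lem:extend}. The orders can be read off from the formulas.
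\end{proof}

The leading terms of $\pi$ and $\sigma$ are
\begin{equation}\label{eq:leading}
\begin{aligned}
\bar\pi&=yX(m_2\ep_1-m_3\ep_2)-\ep_3\times xX^\#\ep_3,\\
\bar\sigma&=x\ep_1\times X\ep_1-y(m_1\ep_3-m_3\ep_2).
\end{aligned}
\end{equation}
Let $\partial$ be the derivation that sends $X$ to $x$ and kills the other coordinates. Polarizing $X^\#X=\det X$ gives
$$\partial\psi=-(x^\#Xy-yXx^\#)_{12}.$$

\begin{lemma}\label{lem:theta}
Let $s$ be $\psi$ or $\pi_2$, with leading term $\bar s$ of degree $d$. Then $F_\theta s$ vanishes at $o$ to order $d+1$, with leading term
$$\beta_1\zeta\bar s+\beta_2z\,\partial\bar s+(\text{terms free of }\zeta,z).$$
The constants $\beta_1,\beta_2$ are nonzero and do not depend on $s$.
\end{lemma}

\begin{proof}
The tangent space at $o$ is $\mathfrak g/\mathfrak b^-$. The element $F_\theta$ acts on it by zero, so it raises the order of vanishing. On leading terms, $E_\theta$ and $E_{\theta-\alpha_1}$ act as nonzero multiples of $\partial/\partial\zeta$ and $\partial/\partial z$.

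On linear forms, $F_{\alpha_1}$ maps $z$ to a multiple of $\zeta$, maps the span of the $X_{ij}$ isomorphically onto that of the $x_{ij}$, and kills the other coordinates. It commutes with the $SL_3$ of $\alpha_3,\alpha_4$. By Schur's lemma it therefore acts on polynomials free of $z$ as a nonzero multiple of $\partial$.

The section $s$ does not involve $\zeta$ or $z$, so $E_\theta$ and $E_{\theta-\alpha_1}$ kill it. A section of $\cL(\lambda)$ that is free of $\zeta$ and homogeneous of degree $e$ in $w$ has $\theta^\vee$-weight $\langle\lambda,\theta^\vee\rangle-e$. This weight is $3-2$ for $\psi$ and $2-1$ for $\pi_2$. Hence
$$E_\theta F_\theta s=s,\qquad E_{\theta-\alpha_1}F_\theta s=\pm F_{\alpha_1}s.$$
These equations give the derivatives in $\zeta$ and $z$ of the term of degree $d+1$. Since $d+1<p$, the claim follows.
\end{proof}

By the two lemmas, the section
$$S=q_{11}\,q_{33}\cdot\psi\,(F_\theta\psi)\cdot\pi_1\,(F_\theta\pi_2)\cdot\sigma_1\,\sigma_2\in H^0(2\rho)$$
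vanishes at $o$ to order at least $4+9+7+4=24=N$. Let $\bar S$ be its term of degree $24$.

\subsection{The coefficient $\tau(\bar S)$}

\begin{proposition}\label{pr:tau}
We have $\tau(\bar S)\ne0$ if and only if $p\nmid c(p)$.
\end{proposition}

\begin{proof}
There are four steps. Throughout, $(i,j,l)$ runs over the cyclic permutations of $(1,2,3)$.

\smallskip
(1) \textbf{Elimination of seven variables.}
Apply rule (a) to $\zeta,z$. Up to a nonzero constant, it replaces the two factors involving $F_\theta$ by $\psi\,\partial\bar\pi_2-\bar\pi_2\,\partial\psi$. By rule (b) we may then pass to
$$q_{11}\,q_{33}\,\psi\,\partial\psi\;\bar\pi_1\bar\pi_2\,\bar\sigma_1\bar\sigma_2.$$
Only $q_{33}$ involves $y_{33}$. Eliminating $y_{33}$ and then $r$ replaces $q_{11}q_{33}$ by $x^\#_{11}$. Eliminating $m_1,m_2,m_3$ replaces the last four factors by their $4\times4$ determinant $D$. We are left with
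$$f=x^\#_{11}\,D\,\psi\,\partial\psi,$$
a form of degree $17$ in the entries of $X,x,y$ other than $y_{33}$. It has degree $3+2+1=6$ in $X$.

\smallskip
(2) \textbf{Diagonalization.}
Substitute
$$X=s\,g^Tg,\qquad x=g^T\operatorname{diag}(\xi_1,\xi_2,\xi_3)\,g,\qquad y=g^{-1}\hat y\,g^{-T}.$$
Here $s\in k^*$, $g\in SL_3$, and $\hat y$ is symmetric with $\hat y_{12}=0$ and diagonal entries $y_1,y_2,y_3$. Let $a,b,c$ be the columns of $g$, let $a',b',c'$ be the dual basis, and put $\Delta=\prod(\xi_i-\xi_j)$.

Differentiating at $g=1$ and using equivariance, we find that $dX\,dx$ is a nonzero constant times $s^5\Delta\,ds\,dg\,d\xi$, where $dg$ is an invariant volume form. The unimodular map $y\mapsto gyg^T$ sends $\ep_3\ep_3^T$ to $cc^T$, so the five $y$-variables contribute the Jacobian $\pm c_1c_2$. In particular, the substitution is generically \'etale. Moreover,
$$\psi=s^2\sum c_i(\xi_j-\xi_l)\hat y_{jl},\qquad
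\partial\psi=s\sum c_i\xi_i(\xi_j-\xi_l)\hat y_{jl}.$$
The determinant of these two linear forms in $\hat y_{13},\hat y_{23}$ is $\pm s^3c_1c_2\Delta$. So the form attached to $f$ in rule (c) becomes a nonzero constant times
$$\frac{ds}s\,\frac{d\psi}\psi\,\frac{d(\partial\psi)}{\partial\psi}\,
\frac{dg\,d\xi\,dy_1dy_2dy_3}{x^\#_{11}\,D|_{s=1}}.$$
Take residues along $s=0$ and along the zeros of the two linear forms. This leaves the last factor, evaluated at diagonal $\hat y$. Call this form $\Omega$.

\smallskip
(3) \textbf{Factorization of $D$.}
Let $s=1$ and let $\hat y$ be diagonal. From \eqref{eq:leading},
$$g\bar\pi=\hat y(m_2a-m_3b)-c'\times\xi c',\qquad
g\bar\sigma=\xi a\times a-\hat y(m_1c'-m_3b'),$$
where $\xi$ acts diagonally. Put
$$\kappa_i=a_ic'_i,\qquad \Gamma_i=\sum_{e=1}^3\kappa_ey_e(\xi_e-\xi_i),\qquad y_i^\#=y_jy_l,$$
and note that $\sum\kappa_i=0$. The resultant of $\bar\pi_1,\bar\pi_2$ in $m_2$ and that of $\bar\sigma_1,\bar\sigma_2$ in $m_1$ are
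\begin{align*}
\det(g\bar\pi,\hat ya,c)&=\sum c'_ic_i\,(m_3y^\#_i+\Gamma_i),\\
\det(g\bar\sigma,\hat yc',c)&=\sum a_ic_i\,(m_3y^\#_i+\Gamma_i).
\end{align*}
Here we used $a\times b=c'$ and $b'\times c'=a$. Up to sign, $D$ is the resultant of these two expressions in $m_3$. Define
\begin{gather*}
P_1=\sum (a'_i)^2\xi_j\xi_l,\qquad P_2=\sum(\xi_j-\xi_l)y_jy_l,\\
P_3=\sum a_ic'_i\,y_i\,c_jc_l\,(c'_ja_l-c'_la_j).
\end{gather*}
The relation $\sum\kappa_i=0$ gives $\Gamma_jy_j-\Gamma_ly_l=\kappa_iP_2$. Hence $(\Gamma\times y^\#)_i=\kappa_iy_iP_2$, and so $D=\pm P_2P_3$. Also $x^\#_{11}=P_1$.

Now regard $a,a',c,c',\xi$ and $(y_1,y_2,y_3)$ as $18$ independent variables, and consider the form of degree $18$
$$f'=(a\cdot c')(c\cdot a')P_1P_2P_3.$$
The locus $a\cdot c'=c\cdot a'=0$ is birational to $SL_3\times\mathbb G_m^2$: start from $g$ and rescale $a',c'$ by scalars $s_1,s_2$. On it, the double residue of $da\,da'\,dc\,dc'/((a\cdot c')(c\cdot a'))$ is $SL_3$-invariant and has weight two in each $s_i$. The product $P_1P_2P_3$ also has weight two in each $s_i$. So the double residue of the form attached to $f'$ is a nonzero constant times $d\log s_1\,d\log s_2\,\Omega$. By rule (c), it remains to compute $\tau(f')$.

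\smallskip
(4) \textbf{The binomial sum.}
Expand each factor of $(f')^{2h}$ by the multinomial theorem, and require every variable to have exponent $2h$. Let $A=(A_1,A_2,A_3)$ be the multi-index chosen in $P_3$. The exponents of $c$ and $y$ force the same multi-index in $c\cdot a'$ and in $P_2$. The exponents of $a'$ force $A_i=2u_i$ with $\sum u_i=h$, and force the multi-index $u'_i=h-u_i$ in $P_1$.

The variables $\xi$ then contribute the coefficient $\delta(u)$ of $\prod\xi_i^{u'_i}$ in $\prod(\xi_j-\xi_l)^{2u_i}$. From $\prod(c'_ja_l-c'_la_j)^{2u_i}$ we must take the monomial $\prod(a_ic'_i)^{u'_i}$, whose coefficient is again $\delta(u)$. This forces the multi-index $u'$ in $a\cdot c'$. Dixon's identity \cite[\S5.1]{GKP} says that
$$\pm\delta(u)=\sum_{e\in\mathbb Z}(-1)^e\prod_i\binom{2u_i}{u_i+e}=h!\prod_i\frac{(2u_i)!}{u_i!\,u'_i!}.$$
Therefore
$$\tau(f')=\sum_u\binom{2h}{2u}^3\binom{2h}{u'}^2\delta(u)^2
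=(2h)!^5\,h!^2\sum_u\prod_i\frac1{(2u_i)!\,u_i!^2\,u'_i!^4}.$$
Since $h\equiv-1/2$ modulo $p$, we have $(2u_i)!\equiv(-4)^{u_i}h!\,u_i!/u'_i!$. Thus $\tau(f')$ is a unit times $\sum_u\prod_i\binom h{u_i}^3=c(p)$.
\end{proof}

Combining Proposition \ref{pr:tau} with \S\ref{sub:tau} and fact (2) of \S\ref{sub:rings} gives our first main result.

\begin{theorem}\label{th:F4}
Let $G$ be of type $F_4$, and let $p$ be an odd prime that does not divide the integer $c(p)$ of \eqref{eq:cp}. Then $G/B$ has a Frobenius splitting that maximally compatibly splits the identity, and $R^a_\lambda$ is Frobenius split for every dominant $\lambda$.
\end{theorem}

\begin{remark}
For $p=7,11,13,17,19,23$ the residues of $c(p)$ modulo $p$ are $1,3,4,1,17,11$, so the theorem applies to these primes. For all odd $p\le23$, the number $c(p)$ is congruent to the $p$th coefficient of the cusp form $\eta(z)^8\eta(2z)^8$. We neither prove nor use this congruence in general.
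\end{remark}

\section{Failure of splitting in types $E_7$ and $E_8$}\label{sec:E}

Until \S\ref{sub:end}, $G$ has type $E_7$, and $p$ is arbitrary. We will show that an affine chart of $\operatorname{Proj}R^a_\lambda$ is pinched.

\subsection{A Rees algebra}\label{sub:rees}

The derived group of $L$ is $\operatorname{Spin}(V\oplus V^*)$ with $\dim V=6$. The weights $\omega_6,\omega_4,\omega_3$ correspond to isotropic subspaces $F_2\subset F_4\subset F_6$. Let $Z$ be the variety of such flags. Let $F^0\in Z$ be the point fixed by $B\cap L$, with $F_6^0=V^*$.

On the open set $Z^\circ$ where $F_6\cap V^*=0$, the space $F_6$ is the graph of $v\mapsto\iota_vX$ for an alternating form $X\in\Lambda^2V^*$. The half-spin module is $W=\Lambda^{\mathrm{ev}}V^*$. We write its elements as $(r,x,y,z)$, with components of degrees $0,2,4,6$. The line $W_F$ is spanned by the pure spinor $(1,X,X^{(2)},X^{(3)})$, where $X^{(i)}$ are divided powers. The cocharacter $-\omega_3^\vee$ of the adjoint torus acts on
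\begin{equation}\label{eq:weights}
X,\ r,\ x,\ y,\ z,\ \zeta\quad\text{with weights}\quad -1,\ 0,\ -1,\ -2,\ -3,\ -3 .
\end{equation}

Describe the projections of $F_2$ and $F_4$ to $V$ as the image of an injection $\mathbf v:k^2\to V$ and the kernel of a surjection $\boldsymbol\gamma:V\to k^2$, so that $\boldsymbol\gamma\mathbf v=0$. The triples $(X,\boldsymbol\gamma,\mathbf v)$ form a $GL_2\times GL_2$-torsor $\widetilde Z^\circ$ over $Z^\circ$.

Let $\cA$ be the ring of regular functions on $H\times\widetilde Z^\circ$ that are constant along the cosets $uH_F$. Let $\cS=\bigoplus\cS_{n_4,n_6}\subset\cA$ be the subring of $SL_2\times SL_2$-invariants, graded by the degrees in the minors of $\boldsymbol\gamma$ and of $\mathbf v$. By Lemma \ref{lem:extend},
\begin{equation}\label{eq:S}
\cS_{n_4,n_6}=\bigcup_{n_3}H^0(n_3\omega_3+n_4\omega_4+n_6\omega_6).
\end{equation}
Here $\cL(\omega_3)$ is trivialized by the section that defines $Z\setminus Z^\circ$.

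Blow up $Z$ at $F^0$, and let $e$ be a local equation of the exceptional divisor $E$. On the open part of $E$ where $X^{-1}/e$ is invertible, the projections of $F_2,F_4$ to $V$ extend as subbundles, and $eX$ carries them to $F_2^0,F_4^0$. So the torsor extends over this open part. Let $\nu$ be the order of vanishing along the preimage of $E$. Extend it to $\cA$ by
$$\nu\Big(\sum_j\zeta^jf_j\Big)=\min_j\,(\nu(f_j)-j),$$
where the $f_j$ are functions on $W\times\widetilde Z^\circ$.

Suppose $f\in H^0(\lambda)$ is a $T$-weight vector. Then $f_j$ is homogeneous in $w$ of degree $d-2j$, where $d$ depends additively on $\lambda$ and on the weight of $f$. The order of $f$ at a $T$-fixed point over $(1,F^0)$ is therefore $\nu(f)+d$ plus a linear function of $\lambda$. By fact (1) of \S\ref{sub:rings}, for $\lambda$ as in \eqref{eq:S},
\begin{equation}\label{eq:gr}
R^a_\lambda\cong\gr_\nu\bigoplus_nH^0(n\lambda).
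\end{equation}
Define the Rees algebra
$$\cR=\bigoplus_{m\in\mathbb Z}t^m\{f\in\cA:\nu(f)\ge-m\}.$$
The quotient $\cR/t\cR=\gr_\nu\cA$ is a domain. The entries of $\hat X=tX$ lie in $\cR$, and $\det\hat X\notin t\cR$.

Fix a volume form $\vol\in\Lambda^6V^*$. Define $M:V\to\Lambda^3V^*$ and $\Theta:V\to V$ by
$$M(v)=\iota_vX\wedge x-\iota_vy,\qquad \iota_{\Theta v}\vol=\iota_vX\wedge y-\iota_vz.$$
Both are linear in $w$ and vanish on $W_F$. Hence the entries of $tM$ and $t\Theta$ lie in $\cR$. Wedging the second formula with $\iota_{v'}X$ shows that $X(v',\Theta v)$ is skew in $v,v'$. That is,
\begin{equation}\label{eq:adjoint}
X(\Theta v,v')=X(v,\Theta v').
\end{equation}

A \emph{block basis} is an identification $V=k^2\oplus k^2\oplus k^2$ for which $\vol=\eta_1\eta_2\eta_3$, where $\eta_i$ is the area form of the $i$th block. We use $\eta_1+\eta_2+\eta_3$ to identify $V^*$ with $V$, and read indices modulo $3$. Let $x_i$ be the coefficient of $\eta_i$ in $x$, let $y_i$ be that of $\eta_{i+1}\eta_{i+2}$ in $y$, and treat $z$ as a scalar.

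Let $v$ be the first basis vector of block $j$. For $i\ne j$, write $M_{ij}$ for the coefficient of $\iota_v\eta_j\wedge\eta_i$ in $M(v)$. Write $\Theta_j$ for the coefficient of $v$ in $\Theta v$. If $X=\sum X_i\eta_i$ is block diagonal, then for arbitrary $x,y,z$ we have
\begin{equation}\label{eq:M}
M_{ij}=x_iX_j-y_l\quad(\{i,j,l\}=\{1,2,3\}),\qquad \Theta_i=y_iX_i-z,
\end{equation}
and consequently
\begin{equation}\label{eq:MTheta}
M_{i,i+2}X_{i+1}-M_{i,i+1}X_{i+2}=\Theta_{i+2}-\Theta_{i+1}.
\end{equation}

\subsection{A line and a cubic}

Let $a_i,b_i$ ($i\in\mathbb Z/3$) be coordinates on $k^6$, and let
$$Q=a_1a_2a_3-b_1b_2b_3$$
be the Perazzo cubic. For a triple $C=(C_i)$ of scalars or of $2\times2$ matrices, put
$$\mathsf A_i(C)=a_ia_{i+1}C_{i+2}+a_{i+1}b_{i+2}C_i+b_ib_{i+2}C_{i+1}.$$
Define $\mathsf B_i$ by exchanging $a$ and $b$. Then $\mathsf A$ and $\mathsf B$ are respectively $Q$ times the inverses of the linear maps
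\begin{equation}\label{eq:maps}
(\gamma_i)\mapsto(a_i\gamma_{i+1}-b_i\gamma_{i+2}),\qquad (v_i)\mapsto(a_iv_{i+2}-b_iv_{i+1}).
\end{equation}
If $\kappa_1,\kappa_2,\kappa_3$ are $2\times2$ matrices with sum zero, then
\begin{equation}\label{eq:Phi}
\begin{gathered}
\sum_i\mathsf A_i(C)\,\kappa_i\,\mathsf B_i(D)=Q\,\Phi,\\
\Phi:=\sum_i\big(a_i\,C_{i+2}\kappa_iD_{i+1}-b_i\,C_{i+1}\kappa_iD_{i+2}\big).
\end{gathered}
\end{equation}
Indeed, on the left side $C_1\kappa_iD_1$ has coefficient $a_2a_3b_2b_3$ for every $i$. The term $C_1\kappa_iD_2$ has coefficient $b_3\,a_1a_2a_3$ for $i=1,2$, and $b_3\,b_1b_2b_3$ for $i=3$. The other terms follow by symmetry.

Fix nonzero scalars $\kappa_i$ with sum zero, and distinct scalars $l_1,l_2,l_3$. Put $\delta_i=l_{i+2}-l_{i+1}$.

\begin{lemma}\label{lem:line}
For general triples of matrices $C,D$, the subspace $\Sigma=\{\Phi=0\}\subset k^6$ has dimension two. At each nonzero point of $\Sigma$ where $Q=0$, the scalars $\mathsf A_i(\delta)$ and the matrices $\mathsf A_i(C)$, $\mathsf B_i(D)$ are all invertible.
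\end{lemma}

\begin{proof}
View $C$ as a $2\times6$ matrix and $D$ as a $6\times2$ matrix. Then $\Phi=C(K\otimes1_2)D$, where the $3\times3$ matrix $K$ has zero diagonal and off-diagonal entries $\kappa_ia_i,\,-\kappa_ib_i$. Fix $(a,b)\ne0$ and let $m=2\operatorname{rk}K$. The solutions $(C,D)$ of $\Phi=0$ for which $(K\otimes1_2)D$ has rank $j$ form an irreducible set of dimension
$$24-2j-(2-j)(m-j).$$
Every component of the full solution set has dimension at least $20$. So for $m\ge4$ that set is irreducible of dimension $20$. It dominates the space of $D$ and, by symmetry, the space of $C$. For $m=2$ it has dimension $21$, and this happens only on a two-dimensional set of $(a,b)$.

It follows that $\{\Phi=Q=0,\ (a,b)\ne0\}\subset k^{30}$ has dimension $25$, with a unique component of that dimension. The polynomial
$$\Pi=\prod_i\mathsf A_i(\delta)\det\mathsf A_i(C)\det\mathsf B_i(D)$$
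does not vanish on this component. The subset where also $\Pi=0$ thus has dimension at most $24$. It is stable under scaling $(a,b)$, so it does not dominate the $24$-dimensional space of $(C,D)$.

Hence, for general $(C,D)$, the forms $Q$ and $\Pi$ have no common zero on $\Sigma\setminus0$. This forces $\dim\Sigma\le2$, and $\Sigma$ is defined by four linear equations.
\end{proof}

Fix such $C,D$ with $C_1,D_1$ invertible. Since $SL(V)$ is transitive on flags in $V^*$, we can fix a block basis in which
$$F_2^0=\{(\xi,\xi,\xi):\xi\in k^2\},\qquad F^0_4=\Big\{(\xi_1,\xi_2,\xi_3):\sum\kappa_i\xi_i=0\Big\}.$$

\begin{proposition}\label{pr:curve}
There is a homomorphism $\varphi:\cR\to k[\Sigma]$ with
\begin{gather*}
t\mapsto Q,\qquad t\Theta\mapsto\operatorname{diag}(l_1,l_1,l_2,l_2,l_3,l_3),\\
tM_{i,i+2}\mapsto a_i,\qquad tM_{i,i+1}\mapsto b_i,\\
\boldsymbol\gamma\mapsto(\kappa_i\mathsf A_i(C))_i,\qquad \mathbf v\mapsto(\mathsf B_i(D))_i .
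\end{gather*}
\end{proposition}

\begin{proof}
We construct the flag, then $w$, then $\zeta$.

\smallskip
(1) \textbf{The flag.}
On $\Sigma\setminus0$ put $\hat X_i=\mathsf A_i(\delta)$, $\gamma_i=\mathsf A_i(C)$ and $v_i=\mathsf B_i(D)$. Put $X=Q^{-1}\sum\hat X_i\eta_i$, and define $\boldsymbol\gamma,\mathbf v$ as in the statement. Then $\boldsymbol\gamma\mathbf v=0$ by \eqref{eq:Phi}. Both matrices have rank two everywhere. Where $Q=0$ this is Lemma \ref{lem:line}. Elsewhere, $C_1$ and $D_1$ are linear combinations of their blocks.

On $k^6$, the triples $(\hat X_i)$ and $(\gamma_i)$ are killed modulo $Q$ by the first map in \eqref{eq:maps}, and $(v_i)$ is killed by the second. Since $Q$ is irreducible,
$$\hat X_iv_i\equiv\hat X_jv_j,\qquad \hat X_i\gamma_j\equiv\hat X_j\gamma_i\pmod Q.$$
So we obtain a morphism $F:\Sigma\setminus0\to Z$ that equals $F^0$ on the divisor of $Q$. Near this divisor, $X^{-1}/Q$ is invertible. Hence $F$ lifts to the extended torsor over the blow-up, and $E$ pulls back to the divisor of $Q$.

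\smallskip
(2) \textbf{The vector $w$.}
The block diagonal spinors $(r,x_i,y_i,z)$, with the weights \eqref{eq:weights}, form a bundle
$$\mathcal W=\cO\oplus\cO(-1)^3\oplus\cO(-2)^3\oplus\cO(-3)$$
on $\mathbb P(\Sigma)\cong\mathbb P^1$. It contains $W_F$ as a line subbundle. The formulas \eqref{eq:M} define a bundle map
$$\Psi=(QM_{i,i+2},\,QM_{i,i+1},\,Q\Theta_i):\ \mathcal W/W_F\to\cO(1)^6\oplus\cO^3.$$
At every point, its kernel is the line spanned by $(1,0,0,0)$. To see this where $Q\ne0$, note that $X\ne0$ because $\delta\ne0$, so \eqref{eq:M} forces $(x,y,z)$ to be a multiple of $(X,X^{(2)},X^{(3)})$. Where $Q=0$, the equations say $x=y=0$, and $W_F$ is spanned by $(0,0,0,1)$.

Thus $\ker\Psi\cong\cO$, and the image of $\Psi$ is a subbundle of rank six. Generically this subbundle is cut out by the three independent equations \eqref{eq:MTheta}. The section $(a_i,b_i,l_i)$ satisfies them, because $a_i\hat X_{i+1}-b_i\hat X_{i+2}=Q\delta_i$. As $H^1(\mathbb P^1,\cO)=0$, it lifts to a section $w$ of $\mathcal W/W_F$.

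\smallskip
(3) \textbf{The coordinate $\zeta$.}
The map $H/H_F\to W/W_F$ is a $U_\theta$-torsor. By \eqref{eq:weights}, the equivariant lifts of $w$ form a torsor under $\cO(-3)$ on $\mathbb P^1$. Since $\deg Q=3$ and $H^1(\mathbb P^1,\cO)=0$, there is a lift with poles bounded by the divisor of $Q$.

Evaluating $f\in\cA$ on this lift gives a regular function on $\{Q\ne0\}\subset\Sigma$. Near a zero of $Q$ in $\Sigma\setminus0$, the lift is represented by $(\zeta,w)$ with $w$ and $Q\zeta$ regular. So if $\nu(f)\ge-m$, then $Q^mf$ is regular on $\Sigma\setminus0$, hence on $\Sigma$. Set $\varphi(t^mf)=Q^mf$. The stated values hold by construction.
\end{proof}

\subsection{A cubic relation}

By Hensel's lemma, the point $\varphi(t\Theta)\in\operatorname{End}V$ has an affine \'etale neighbourhood $\operatorname{Spec}O$ with the following property. There is a block basis of $V\otimes O$, specializing to the fixed one, in which the universal matrix is block diagonal and the characteristic polynomials of its blocks are pairwise comaximal.

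Use $t\Theta$ to form $\cR'=\cR\otimes_{k[\operatorname{End}V]}O$, and extend $\varphi$ to $\cR'$ by the marked point of $\operatorname{Spec}O$. By flatness, $t$ is a nonzerodivisor in $\cR'$ and $\det\hat X$ is a nonzerodivisor in $\cR'/t\cR'$. Taking semi-invariants of $GL_2\times GL_2$ also commutes with this base change. We say that a semi-invariant has \emph{weight} $(n_4,n_6)$ if it transforms like $\cS_{n_4,n_6}$.

\begin{proposition}\label{pr:cubic}
The ring $\cR'$ contains:
\begin{enumerate}
\item elements $h_0,h_1$ of weight $(0,0)$ whose images under $\varphi$ are linear coordinates on $\Sigma$, with $\varphi(h_0)$ not dividing $Q|_\Sigma$;
\item elements $c_0,\dots,c_3$ of weight $(6,6)$ with $\varphi(c_3)\in k^*$ and
$$\sum_jc_j\,h_0^{3-j}h_1^j\in t\cR';$$
\item elements of weights $(1,0)$ and $(0,1)$ that $\varphi$ maps to $k^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
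Work in the block basis over $O$. By \eqref{eq:adjoint} and comaximality, distinct blocks are orthogonal for $\hat X$. So $\hat X=\sum\hat X_i\eta_i$. Put
$$\tilde a_i=tM_{i,i+2},\qquad\tilde b_i=tM_{i,i+1},\qquad\tilde Q=Q(\tilde a,\tilde b).$$
Multiplying \eqref{eq:MTheta} by $t^2$ gives
\begin{equation}\label{eq:cong1}
\tilde a_i\hat X_{i+1}\equiv\tilde b_i\hat X_{i+2}\pmod t .
\end{equation}

In this basis, $F_2^0$ is the image of a column of blocks $(e_i)$, and $F_4^0$ is the kernel of a row of blocks $(e'_i)$. These specialize to $1_2$ and $\kappa_i1_2$. After localizing $O$ we may assume that they are all invertible. The matrices $\tilde\kappa_i=e'_ie_i$ have sum zero. Write $\mathbf v=(e_iv_i)$ and $\boldsymbol\gamma=(\gamma_ie'_i)$, so that $\sum\gamma_i\tilde\kappa_iv_i=0$. Modulo $t$, the map $\hat X$ carries the image of $\mathbf v$ to $F^0_2$ and the kernel of $\boldsymbol\gamma$ to $F_4^0$. Hence
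\begin{equation}\label{eq:cong2}
\hat X_iv_i\equiv\hat X_jv_j,\qquad\hat X_i\gamma_j\equiv\hat X_j\gamma_i\pmod t.
\end{equation}

The $\hat X_i$ can be cancelled modulo $t$. So \eqref{eq:cong1} and \eqref{eq:cong2} give
$$\tilde Q=tu,\qquad\tilde a_i\gamma_{i+1}-\tilde b_i\gamma_{i+2}=t\tilde C_i,\qquad\tilde a_iv_{i+2}-\tilde b_iv_{i+1}=t\tilde D_i$$
for some $u\in\cR'$ and some matrices $\tilde C_i,\tilde D_i$ over $\cR'$. By Proposition \ref{pr:curve}, $\varphi$ sends $u,\tilde C_i,\tilde D_i$ to $1,C_i,D_i$. The elements $\det\tilde C_1$ and $\det\tilde D_1$ prove (3).

Inverting \eqref{eq:maps} gives $u\gamma_i=\mathsf A_i(\tilde C)$ and $uv_i=\mathsf B_i(\tilde D)$, with $\mathsf A,\mathsf B$ evaluated at $(\tilde a,\tilde b)$. Let $\tilde\Phi$ be $\Phi$ evaluated at $\tilde a,\tilde b,\tilde C,\tilde D,\tilde\kappa$. Then \eqref{eq:Phi} gives $\tilde Q\tilde\Phi=u^2\sum\gamma_i\tilde\kappa_iv_i=0$, and therefore
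$$u\,\tilde\Phi=0.$$
These are four linear equations in the six elements $\tilde a_i,\tilde b_i$. The $4\times4$ minors of the coefficient matrix of $\tilde\Phi$ have weight $(2,2)$.

Choose linear coordinates on $k^6$ whose first two restrict to coordinates on $\Sigma$, the first not dividing $Q|_\Sigma$. Let $h_0,\dots,h_5$ be their values at $(\tilde a,\tilde b)$. Let $d$ be the minor belonging to $h_2,\dots,h_5$, so that $\varphi(d)\in k^*$. By Cramer's rule, each $ud\,h_j$ is a linear combination of $h_0,h_1$ whose coefficients have weight $(2,2)$ and are mapped to constants by $\varphi$. Substituting in $Q$, we obtain
$$(ud)^3\tilde Q=\sum_jc_j\,h_0^{3-j}h_1^j.$$
The left side lies in $t\cR'$. Its image under $\varphi$ is a nonzero constant times $Q|_\Sigma$, so $\varphi(c_3)\in k^*$.
\end{proof}

\subsection{Non-split rings and varieties}\label{sub:end}

\begin{theorem}\label{th:E}
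Let $G$ be of type $E_7$ or $E_8$, and let $p$ be any prime. There is an integer $n_0$ such that the following holds for every weight
$$\lambda=n_3\omega_3+n_4\omega_4+n_6\omega_6,\qquad n_4,n_6>0,\quad n_3\ge n_0(n_4+n_6).$$
\begin{enumerate}
\item The ring $R^a_\lambda$ is neither Frobenius split nor normal.
\item For all large $n$, the variety $\cF^a_{n\lambda}$ is neither Frobenius split nor normal.
\end{enumerate}
\end{theorem}

\begin{proof}
First let $G$ be of type $E_7$. Following $\varphi$ by the quotient map
$$k[\Sigma]\to k[\Sigma]/(\varphi(h_0),Q)\cong k[\epsilon]/(\epsilon^3)$$
gives a homomorphism $\bar\varphi$ on $\cR'/t\cR'$ that sends $h_0$ to $0$ and $h_1$ to $\epsilon$.

The elements in Proposition \ref{pr:cubic}(3) are $O$-linear combinations of homogeneous elements of $\cR$ of the same weight, and the target of $\bar\varphi$ is local. So there are $T$-weight vectors $s_4\in\cS_{1,0}$ and $s_6\in\cS_{0,1}$ whose leading terms $\bar s_4,\bar s_6\in\gr_\nu\cS$ map to units. Let $A$ be the weight $(0,0)$ part of $(\gr_\nu\cS)[(\bar s_4\bar s_6)^{-1}]$. Form $A\otimes_{k[\operatorname{End}V]}O$ and invert $c_3/(\bar s_4\bar s_6)^6$. The result is an \'etale $A$-algebra on which $\bar\varphi$ is defined, and in which $h_1^3\in h_0(h_0,h_1)^2$. Thus $A$ is pinched.

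By \eqref{eq:S}, we can choose $n_0$ with $s_j\in H^0((n_0-1)\omega_3+\omega_j)$ for $j=4,6$. Then $s=s_4^{n_4}s_6^{n_6}$ lies in $H^0(\lambda)$ and vanishes over $Z\setminus Z^\circ$. Hence $\bigcup_nH^0(n\lambda)/s^n$ is the weight $(0,0)$ part of $\cS[(s_4s_6)^{-1}]$. Taking associated graded rings and using \eqref{eq:gr}, we get
$$A=R^a_\lambda[\bar s^{-1}]_0 .$$
Frobenius splitting and normality both pass to localizations and to degree zero parts. So (1) follows from Lemma \ref{lem:pinched}(1).

By fact (3) of \S\ref{sub:rings}, the affine open set $\{\bar s^n\ne0\}\subset\cF^a_{n\lambda}$ has as its coordinate ring the subalgebra $A_n\subset A$ generated by $H^{0,a}(n\lambda)/\bar s^n$. These subalgebras increase with $n$ and have union $A$. So (2) follows from parts (3) and (1) of Lemma \ref{lem:pinched}.

Now let $G$ be of type $E_8$. Grade $V(n\lambda)$ by the coefficient of $\alpha_8$ in $n\lambda-\mu$, where $\mu$ runs over its weights. The degree zero part is the Weyl module of the Levi subgroup of type $E_7$, with its own PBW filtration. Dually, $R^a_\lambda$ acquires a nonnegative grading whose degree zero part is the corresponding ring for $E_7$. Hence $A$ is a retract of $R^a_\lambda[\bar s^{-1}]_0$, which is therefore pinched by Lemma \ref{lem:pinched}(2). Both assertions follow as before.
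\end{proof}

\begin{remark}
The weights in Theorem \ref{th:E} are singular. The proof does not decide whether $R^a_\lambda$ is Frobenius split for regular $\lambda$ in these types.
\end{remark}

\end{document}
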